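# The dependent and independent parts of the defect

Claude

*Autonomous unpublished manuscript*

**Abstract.** Novacoski attached to a generator η of a rank one extension L/K of valued fields a list of pairs (dᵢ, Iᵢ), read off from limit key polynomials. We determine exactly which part of this list is independent of η in general. In arbitrary rank we compute the sets Iᵢ from automorphisms, and we show that the sum of the numbers min(Iᵢ ∪ {dᵢ}) depends only on L/K. This factors the defect of every finite extension into an independent part and a dependent part. Both are multiplicative in towers, and they extend Kuhlmann's classification in degree p. Conversely, we construct extensions whose generators realize every list compatible with these two invariants.

## 1. Introduction

Let $(K,v)$ be a nontrivially valued field of residue characteristic $p>0$. We make no assumption on the rank, and $K$ need not be henselian. Fix an extension of $v$ to $\overline K$ and put $\Gamma=v\overline K$. The defect of a finite extension $L/K$ is
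$$\operatorname{def}(L/K)=\frac{[L^h:K^h]}{(vL:vK)\,[Lv:Kv]}.$$
It is a power of $p$ and is multiplicative in towers.

### 1.1. The data of a generator

Let $L=K(\eta)$. For $f\in K[x]$ put
$$\nu(f)=v(f(\eta)),\qquad \epsilon(f)=\max\{v(\eta-a): f(a)=0\},$$
with $\epsilon=-\infty$ on nonzero constants. A monic nonconstant $Q$ is a *key polynomial* if $\epsilon(f)<\epsilon(Q)$ for all nonzero $f$ of smaller degree. Key polynomials are irreducible.

Let $\Psi_n$ be the set of key polynomials of degree $n$, preordered by $\nu$. The phrase "for large $Q$" refers to this preorder. Call $n$ a *key degree* if $\Psi_n\ne\emptyset$. The first key degree is $1$ and the last is $[L:K]$. If $f=\sum f_\ell Q^\ell$ with $\deg f_\ell<\deg Q$, put $\nu_Q(f)=\min_\ell\nu(f_\ell Q^\ell)$.

A nonempty $\Psi_n$ without a maximum is a *plateau*. Its *limit key polynomials* are the elements of $\Psi_{n'}$, where $n'$ is the next key degree. Fix one, $F$, and write $F=\sum_\ell a_{Q\ell}Q^\ell$ with $\deg a_{Q\ell}<n$, for $Q\in\Psi_n$.

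For large $Q$, the largest index attaining $\nu_Q(F)$ is a constant $q=p^d$, independent of $F$, and $\nu(a_{Qq})$ is a constant $\beta$ [NN2, §2]. Thus
$$\nu_Q(F)=\nu(a_{Qq}Q^q)=\beta+q\,\nu(Q)\quad\text{for large }Q. \tag{1.1}$$

Call $\ell\in\{1,\dots,q\}$ *essential* if, for large $Q$, the value $\nu(a_{Q\ell})$ is constant and $\nu(a_{Q\ell}Q^\ell)\le\nu_R(F)$ for some $R\in\Psi_n$. Put
$$I=\{j<d: p^j\text{ is essential}\},\qquad e=\min(I\cup\{d\}).$$
For bounded plateaus in rank one, $I$ is the set defined in [N]. Theorem A below shows that $I$ never depends on $F$.

Let $\Psi_{n_1},\dots,\Psi_{n_r}$ be the plateaus of $\eta$ in order of degree, with data $d_i,I_i,e_i$. The defect formula of Vaquié and Nart–Novacoski ([NN1]; see [N, Theorem 2.2]) says
$$\operatorname{def}(L/K)=p^{d_1+\dots+d_r}. \tag{1.2}$$

### 1.2. Previous results

Kuhlmann [K1] and Kuhlmann–Rzepka [KR] classified Galois defect extensions of degree $p$. Such an extension, with group $\langle\tau\rangle$, is *independent with group $H$* if the values $v(\tau y/y-1)$, $y\in L\setminus K$, generate the final segment $\{\alpha\in\Gamma:\alpha>H\}$, where $H$ is a proper convex subgroup of $\Gamma$. If there is no such $H$, it is *dependent*.

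Novacoski proposed the list $(d_i,I_i)_i$ as a generalization of this classification. Besides (1.2), his main theorem [N, Theorem 1.1] states the following.

> **(N)** If $v$ has rank one and the plateau $\Psi_n$ is bounded, then $d\geq 1$, $\deg F=p^dn$, and for large $Q$ the polynomial
> $$Q^{p^d}+\sum_{j\in I}a_{Qp^j}Q^{p^j}+a_{Q0}$$
> is a limit key polynomial. No index can be removed from $I$.

Nart and Novacoski [NN2] extended this normal form to the "vertically bounded" plateaus in arbitrary rank, with partial results for the other plateaus.

These results concern a fixed generator. For *pure* generators, whose only key degrees are $1$ and $[L:K]$, key polynomials have been related to intrinsic objects: Kähler differentials in [NS2], and ramification ideals and differents in [N2], which builds on work of Dutta and Novacoski. In general, ramification ideals detect defect poorly: Kuhlmann [K2] found a Galois defect extension all of whose ramification ideals are principal.

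To my knowledge, it was not known what the lists of different generators have in common beyond (1.2), nor how the sets $I_i$ behave in towers.

### 1.3. New results

Let $H\subsetneq\Gamma$ be a convex subgroup. Let $w$ be the coarsening of $v$ with value group $\Gamma/H$. Write $\mathcal O_H$, $\mathfrak m_H$ and $k_H$ for its valuation ring in $\overline K$, its maximal ideal and its residue field. A bar denotes reduction to $k_H$.

Let $\mathcal P_H$ be the set of all field automorphisms $\sigma$ of $\overline K$, **not necessarily fixing $K$**, such that $w(\sigma y-y)>w(y)$ for all $y\neq0$. For $S\subseteq\overline K$ put
$$\mathcal P_H(S)=\{\sigma\in\mathcal P_H:\ \exists\,\mu\in(\Gamma/H)_{>0}\ \ \forall y\in S:\ w(\sigma y-y)\ge w(y)+\mu\}.$$
These automorphisms preserve $v$, and $\sigma\tau y-y=\sigma(\tau y-y)+(\sigma y-y)$. It follows that $\mathcal P_H$ and $\mathcal P_H(S)$ are groups. For any finite extension $L/K$ define
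$$\operatorname{def}_H(L/K)=[\mathcal P_H(K):\mathcal P_H(L)].$$
No generator enters this definition.

Say that $\Psi_n$ has *type $H$* if there is $\gamma\in\Gamma$ such that the classes
$$\lambda_Q=\gamma-\nu(Q)+H\in\Gamma/H\qquad(Q\in\Psi_n)$$
are positive and have no positive lower bound. Then $\Psi_n$ is a plateau, and $\nu(\Psi_n)$ generates the initial segment $\{\alpha:\alpha<\gamma+H\}$. The group of translations preserving this segment is $H$, so a plateau has at most one type.

Put $L_n=\{f(\eta):f\in K[x],\ \deg f<n\}$.

**Theorem A.** *Let $L=K(\eta)$ be any simple algebraic extension.*

1. *A plateau without a type has $I=\emptyset$.*
2. *Let $\Psi_n$ have type $H$, and choose $c\in\overline K$ with $v(c)=\gamma$. Then*
$$\chi(\sigma)=\overline{\big(\sigma(Q(\eta))-Q(\eta)\big)/c}\qquad(Q\in\Psi_n\text{ large})$$
*defines a homomorphism $\mathcal P_H(L_n)\to(k_H,+)$. Its image $U$ has order $p^{d-e}$. The exponents occurring in $\prod_{u\in U}(Z-u)^{p^d/|U|}$ are exactly the $p^j$ with $j\in I\cup\{d\}$.*
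3. *For every $H$,*
$$\prod_{i:\ \Psi_{n_i}\text{ has type }H}p^{\,d_i-e_i}=\operatorname{def}_H(L/K).$$

*In particular, $\sum_ie_i$ and $\sum_i(d_i-e_i)$ do not depend on $\eta$.*

For any finite extension, define the *independent defect* and the *dependent defect* by
$$\operatorname{def}_{\rm ind}=\prod_H\operatorname{def}_H,\qquad \operatorname{def}_{\rm dep}=\operatorname{def}/\operatorname{def}_{\rm ind}.$$

**Theorem B.** *Let $L/K$ be finite.*

1. *The numbers $\operatorname{def}_H$, $\operatorname{def}_{\rm ind}$ and $\operatorname{def}_{\rm dep}$ lie in $\{1,p,p^2,\dots\}$ and are multiplicative in towers. If $L=K(\eta)$, then $\operatorname{def}_{\rm dep}(L/K)=p^{e_1+\dots+e_r}$.*
2. *A Galois defect extension of degree $p$ has $\operatorname{def}_H=p$ if and only if it is independent with group $H$. A purely inseparable extension has $\operatorname{def}_{\rm ind}=1$.*
3. *Let $K'/K$ be a finite subextension of the absolute ramification field, such that $LK'/K'$ is a tower of Galois or purely inseparable extensions of degree $p$. (Such a $K'$ always exists.) Then exactly $\log_p\operatorname{def}_H(L/K)$ steps are independent with group $H$, whatever the choice of $K'$ and of the tower.*
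4. *If $K$ is deeply ramified, for example perfectoid, and $L/K$ is separable, then for every generator $0\in I_i$ whenever $d_i>0$.*

Theorem A is optimal: in rank one, no other function of the list is independent of the generator in general.

**Theorem C.** *Let $a,b\ge0$ be integers with $a+b\ge1$. There is an immediate Galois extension $L/K$ of degree $p^{a+b}$, with $K$ henselian of rank one and characteristic $p$, that has the following property. A list $(d_i,I_i)_{1\le i\le r}$ with $I_i\subseteq\{0,\dots,d_i-1\}$ comes from a generator of $L/K$ if and only if all $d_i\ge1$ and*
$$\sum_ie_i=a,\qquad\sum_i(d_i-e_i)=b.$$

For example, a single extension of degree $p^2$ has generators with each of the three lists
$$\big((2,\{1\})\big),\qquad \big((1,\emptyset),(1,\{0\})\big),\qquad \big((1,\{0\}),(1,\emptyset)\big).$$

**Credit for methods.** The use of derivatives to obtain additive polynomials goes back to Ostrowski and Kaplansky [Ka]. Taylor expansion with respect to $Q$ is used in [NS1] and [N]. The groups $\mathcal P_H(S)$ are modelled on the ideal-indexed ramification groups of Zariski and Samuel; see [K2]. Section 2, and the fact that essential indices are powers of $p$, overlap with [N] and [NN2], and no novelty is claimed for them. The new results are Theorem A(2), Theorem A(3), and Theorems B and C.

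## 2. Preliminaries

For $\delta\in\Gamma$ and $f=f_0\prod_a(x-a)\in\overline K[x]$ put
$$v_\delta(f)=v(f_0)+\sum_a\min\{\delta,v(\eta-a)\}.$$
If $v(z)=\delta$, this is the least value of a coefficient of $f(\eta+zX)$. So $v_\delta$ is a Gauss valuation.

**Lemma 2.1.** *Let $n<n'$ be consecutive key degrees and let $Q,R\in\Psi_n$.*

(a) *$\nu_Q=v_{\epsilon(Q)}$ on $K[x]$, and $v_{\epsilon(Q)}(Q-Q(\eta))=\nu(Q)$.*

(b) *$\nu(Q)\le\nu(R)$ if and only if $\epsilon(Q)\le\epsilon(R)$.*

(c) *If $0\ne f\in K[x]$ and $\deg f<n'$, then for large $Q$ we have $\epsilon(f)\le\epsilon(Q)$, and hence $\nu_Q(f)=\nu(f)$.*

*Proof.* (a) Reduce with respect to $v_{\epsilon(Q)}$. If $f\neq0$ and $\deg f<n$, then $f/f(\eta)$ reduces to $1$. On the other hand, $Q/Q(\eta)$ reduces to a nonconstant polynomial in $X$. So there is no cancellation in a $Q$-expansion, or in $Q-Q(\eta)$.

(b) Suppose $\epsilon(Q)\le\epsilon(R)$. By (a),
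$$\nu(Q)=\nu_R(Q)=\min\{\nu(R),\nu(Q-R)\}.$$
Thus $\nu(Q)\le\nu(R)$ and $\nu_Q(R)=\nu(Q)$. If $\epsilon(Q)<\epsilon(R)$, then $\nu(Q)=v_{\epsilon(Q)}(R)<\nu(R)$.

(c) Otherwise choose a monic $f$ of least degree with $\epsilon(f)>\epsilon(Q)$ for all $Q\in\Psi_n$. It is a key polynomial with $n<\deg f<n'$, a contradiction. ∎

**Proof of Theorem A(1).** Suppose that $\ell<q$ is essential, and let $\beta_\ell$ be the eventual value of $\nu(a_{Q\ell})$. Put $\gamma=(\beta_\ell-\beta)/(q-\ell)$. For large $Q$,
$$\nu(a_{Q\ell}Q^\ell)=\beta+q\gamma-\ell(\gamma-\nu(Q)),\qquad \nu_Q(F)=\beta+q\gamma-q(\gamma-\nu(Q)).$$
The first value is at least the second, and $\Psi_n$ has no maximum. Hence $\gamma-\nu(Q)>0$.

Since $\ell$ is essential, for every large $Q$ there is $R$ with $\gamma-\nu(R)\le\frac\ell q(\gamma-\nu(Q))$. So the final segment $\Sigma\subseteq\Gamma_{>0}$ generated by the elements $\gamma-\nu(Q)$ is stable under multiplication by $\ell/q$, and hence by $1/2$. Therefore $H=\{\alpha:|\alpha|\notin\Sigma\}$ is a proper convex subgroup and $\Sigma=\{\alpha:\alpha>H\}$. The plateau has type $H$. ∎

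## 3. The additive polynomial of a plateau

In this section $\Psi_n$ has type $H$, $F\in\Psi_{n'}$ is a limit key polynomial, and $v(c)=\gamma$. Since $\Gamma/H$ is divisible, any fixed multiple of $\lambda_Q$ is eventually smaller than any given positive element.

Put
$$\mathcal B=\{a\in\overline K: v(\eta-a)>\epsilon(Q)\text{ for all }Q\in\Psi_n\}.$$
The polynomial $F$ has $m\ge1$ roots in $\mathcal B$, counted with multiplicity. By Lemma 2.1(c), no nonzero polynomial of smaller degree over $K$ has a root in $\mathcal B$.

By Lemma 2.1(a), there is a constant $\beta'$ with $\nu_Q(F)=\beta'+m\epsilon(Q)$ for large $Q$. Define $\rho\in\Gamma$ by $\beta'+m\rho=\beta+q\gamma$. Then (1.1) gives
$$\rho-\epsilon(Q)=\tfrac qm\big(\gamma-\nu(Q)\big)\quad\text{for large }Q. \tag{3.1}$$
Choose $z,b\in\overline K$ with $v(z)=\rho$ and $v(b)=\beta+q\gamma$. By (3.1), $\mathcal B=\eta+z\mathcal O_H$. By (1.1), for large $Q$,
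$$w\big(a_{Q\ell}(\eta)Q(\eta)^\ell/b\big)\ge-q\lambda_Q,\quad\text{with equality for }\ell=q. \tag{3.2}$$

For a polynomial $T$ over $\overline K$, let $w(T)$ be the least $w$-value of a coefficient. For $f\in\overline K[x]$ put $W(f)=w\big(f(\eta+zX)\big)$. This is the class of $v_\rho(f)$ in $\Gamma/H$. In particular,
$$W(Q)=w(c)-\lambda_Q,\qquad W(F/b)=0,\qquad w(f(a))\ge W(f)\ \text{ for }a\in\mathcal B.$$

If $W(f)\ge0$, let $[f]\in k_H[X]$ be the reduction of $f(\eta+zX)$. If $W(f)=0$, the zeros of $[f]$ are the residues $\overline{(a-\eta)/z}$ of the roots $a\in\mathcal B$ of $f$. Hence
$$[f/f(\eta)]=1\qquad(0\neq f\in K[x],\ \deg f<n'). \tag{3.3}$$

In degree less than $n$ this holds uniformly. Fix $Q_0\in\Psi_n$, and let $\kappa>0$ be the class of $\rho-\epsilon(Q_0)$. The identity $f(\eta+zX)/f(\eta)=\prod_a\big(1+zX/(\eta-a)\big)$ gives
$$W(f-f(\eta))\ge w(f(\eta))+\kappa\qquad(f\in K[x],\ \deg f<n). \tag{3.4}$$

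From now on, "large" includes the condition $q\lambda_Q\le\kappa/2$. Put
$$y_Q=\frac{Q-Q(\eta)}c\in\overline K[x],\qquad T_Q(Z)=\frac1b\sum_\ell a_{Q\ell}(\eta)\big(Q(\eta)+cZ\big)^\ell\in\overline K[Z].$$

**Proposition 3.1.** *For large $Q$ the following hold.*

(a) *$W(y_Q)=0$, and $Y=[y_Q]$ is nonconstant and independent of $Q$.*

(b) *$w(T_Q)=0$, the reduction $\overline T$ of $T_Q$ is independent of $Q$, and $A=\overline T-\overline T(0)$ is a nonzero additive polynomial.*

(c) *$\deg A=q$, and the exponents occurring in $A$ are exactly the essential indices. The group $U=\ker A\subset k_H$ has order $p^{d-e}$, and $A$ is a scalar multiple of $\prod_{u\in U}(Z-u)^{p^e}$.*

(d) *If $\theta\in\mathcal B$ is a root of $F$, then*
$$U=\Big\{\overline{(Q(\theta')-Q(\theta))/c}\ :\ \theta'\in\mathcal B,\ F(\theta')=0\Big\},$$
*and each of these residues is independent of $Q$.*

*Proof.* (a) For $R\ge Q$ we have $\deg(R-Q)<n$ and $\nu(R-Q)\ge\nu(Q)$. So (3.4) gives
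$$W(y_R-y_Q)\ge\kappa-\lambda_Q\ge\kappa/2. \tag{3.5}$$
By Lemma 2.1(a),
$$\nu(R)\le v_\rho(R-R(\eta))\le\nu(R)+n(\rho-\epsilon(R)).$$
Together with (3.1), this gives $|W(y_R)|\le nq\lambda_R$. Now (3.5) shows that $W(y_Q)=W(y_R)$ for all sufficiently large $R$, which forces $W(y_Q)=0$. The polynomial $[y_Q]$ is nonzero and vanishes at $0$. It is independent of $Q$ by (3.5).

(b) Let $\partial_k$ be the $k$-th Hasse derivative in $Z$. Put
$$G_k=\sum_\ell\binom\ell k a_{Q\ell}Q^{\ell-k}\in K[x].$$
Then
$$\frac{c^k}bG_k-(\partial_kT_Q)(y_Q)=\frac{c^k}b\sum_\ell\binom\ell k\big(a_{Q\ell}-a_{Q\ell}(\eta)\big)Q^{\ell-k}.$$
By (3.2) and (3.4),
$$W\Big(\frac{c^k}bG_k-(\partial_kT_Q)(y_Q)\Big)\ge\kappa-q\lambda_Q\ge\kappa/2. \tag{3.6}$$

Since $Y$ is nonconstant, $W(T(y_Q))=w(T)$ for every $T\in\overline K[Z]$. As $G_0=F$, the case $k=0$ of (3.6) gives $w(T_Q)=0$. Combined with (3.5), it also gives
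$$w(T_R-T_Q)\ge\kappa/2\qquad(R\ge Q). \tag{3.7}$$
Thus $\overline T$ is independent of $Q$, and $[F/b]=\overline T(Y)$. Since $F$ has a root in $\mathcal B$, the polynomial $\overline T$ is nonconstant.

For $k\ge1$ we have $\deg G_k<n'$. By (3.3) and (3.6), $(\partial_k\overline T)(Y)$ is constant, so $\partial_k\overline T$ is constant. By Taylor's formula, $\overline T(Z+Z')-\overline T(Z)$ does not depend on $Z$. It therefore equals $A(Z')$, and $A$ is additive.

(c) Lift $A$ to $\widetilde A=\sum\alpha_\ell Z^\ell\in\mathcal O_H[Z]$, lifting zero coefficients to zero. By (3.7) and additivity, there is $\mu>0$ such that, for all large $Q$, every coefficient of
$$T_Q-T_Q(0)-\widetilde A\qquad\text{and of}\qquad \widetilde A(Z+Z')-\widetilde A(Z)-\widetilde A(Z')$$
has $w$-value at least $\mu$. Now
$$T_Q\big(Z-Q(\eta)/c\big)=\sum_\ell b^{-1}c^\ell a_{Q\ell}(\eta)Z^\ell,\qquad w(Q(\eta)/c)=-\lambda_Q.$$
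Hence, for $\ell\ge1$ and large $Q$,
$$w\big(b^{-1}c^\ell a_{Q\ell}(\eta)-\alpha_\ell\big)\ge\mu-n'\lambda_Q\geq\mu/2 .$$
So for large $Q$ there are two cases.

- If $\alpha_\ell\ne0$, then $\nu(a_{Q\ell})=v(b\alpha_\ell/c^\ell)$ is constant, and $w(a_{Q\ell}(\eta)Q(\eta)^\ell/b)=-\ell\lambda_Q<0$.
- If $\alpha_\ell=0$, then $w(a_{Q\ell}(\eta)Q(\eta)^\ell/b)>0$.

Comparison with (3.2) gives $\deg A=q$. The values $\nu_R(F)$ generate the initial segment $\{\alpha:\alpha<v(b)+H\}$. So $\ell$ is essential exactly when $\alpha_\ell\ne0$.

If $k_H$ has characteristic $0$, then $A$ is linear and $d=e=0$. Otherwise $A$ is the $p^e$-th power of a separable additive polynomial of degree $p^{d-e}$. In both cases the remaining assertions follow.

(d) The field $k_H$ is algebraically closed, so $Y$ is surjective on $k_H$. Since $[F/b]=\overline T(Y)$, the zeros of $\overline T$ are the elements
$$Y\big(\overline{(\theta'-\eta)/z}\big)=\overline{y_Q(\theta')},$$
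where $\theta'$ runs over the roots of $F$ in $\mathcal B$. These zeros form a coset of $U$. Subtract $\overline{y_Q(\theta)}$. ∎

## 4. Proof of Theorem A

Fix $H$ and write $\mathcal P=\mathcal P_H$.

**Lemma 4.1.** *Let $K\subseteq E\subseteq\overline K$ be a field. Let $\tau:E\to\overline K$ be a $K$-embedding with $w(\tau y-y)>w(y)$ for all $y\in E^\times$. Then $\tau$ extends to an element of $\mathcal P$.*

*Proof.* We use three standard facts of ramification theory [EP, §§3.2, 5.2, 5.3].

- The extensions of $w|_E$ to $\overline K$ are conjugate over $E$.
- The decomposition group of $w$ over $E$ maps onto $\operatorname{Aut}(k_H/Ew)$.
- The inertia group maps onto $\operatorname{Hom}(w\overline K/wE,k_H^\times)$, by $\sigma\mapsto\big(w(y)\mapsto\overline{\sigma y/y}\big)$.

Extend $\tau$ to an automorphism $\sigma$ of $\overline K$. We may multiply $\sigma$ on the right by elements of $\operatorname{Aut}(\overline K/E)$.

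Since $w\circ\sigma=w$ on $E$, the first fact lets us assume $w\circ\sigma=w$. The induced automorphism of $k_H$ fixes $Ew$, so by the second fact we may assume it is trivial. Then $y\mapsto\overline{\sigma y/y}$ is trivial on $\mathcal O_H^\times$ and on $E^\times$. By the third fact we may assume it is trivial on $\overline K^\times$, which means $\sigma\in\mathcal P$. ∎

**Proposition 4.2.** *Let $n<n'$ be consecutive key degrees.*

(a) *If $\Psi_n$ does not have type $H$, then $\mathcal P(L_n)=\mathcal P(L_{n'})$.*

(b) *If $\Psi_n$ has type $H$, then $\chi$ is a well-defined homomorphism on $\mathcal P(L_n)$, with kernel $\mathcal P(L_{n'})$ and image $U=\ker A$. Every element of $U$ is the image of an automorphism fixing $K$.*

*Proof.* Clearly $\mathcal P(L_{n'})\subseteq\mathcal P(L_n)$. Let $\sigma\in\mathcal P(L_n)$, with bound $\mu>0$. For $Q\in\Psi_n$ put
$$s_Q=w(Q(\eta)),\qquad \delta_Q=\delta_Q(\sigma)=\sigma(Q(\eta))-Q(\eta).$$
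We have $w(\delta_Q)>s_Q$. Applying the bound to $(R-Q)(\eta)\in L_n$ gives
$$w(\delta_R-\delta_Q)\ge s_Q+\mu\qquad(R\ge Q). \tag{4.1}$$

*Step 1.* We claim that $\sigma\in\mathcal P(L_{n'})$ if and only if the following holds:

$(*)$ the elements $w(\delta_R)-s_R$, for large $R$, have a positive lower bound.

Necessity holds because $R(\eta)\in L_{n'}$. Conversely, let $\mu'\le\mu$ be such a bound, and let $0\neq f\in K[x]$ have degree less than $n'$. By Lemma 2.1(c), for large $R$ we can write
$$f(\eta)=\sum_\ell f_\ell(\eta)R(\eta)^\ell,\qquad f_\ell(\eta)\in L_n,$$
with every term of value at least $\nu(f)$. The set $\{y\ne0:w(\sigma y/y-1)\ge\mu'\}$ is a multiplicative group, so it contains every nonzero term. Hence $w\big(\sigma(f(\eta))-f(\eta)\big)\ge w(f(\eta))+\mu'$. This proves the claim.

*Step 2: proof of (a).* Suppose first that for every $Q$ there is $R$ with $s_R\ge s_Q+\mu/2$. Then (4.1) gives $w(\delta_Q)\ge s_Q+\mu/2$ for every $Q$, so $(*)$ holds.

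Otherwise fix $Q$ with $s_R<s_Q+\mu/2$ for all $R$.

- If $w(\delta_Q)\ge s_Q+\mu$, then (4.1) gives $w(\delta_R)>s_R+\mu/2$ for $R\ge Q$. So $(*)$ holds.
- If $w(\delta_Q)<s_Q+\mu$, then $w(\delta_R)=w(\delta_Q)$ for $R\ge Q$, and the elements $w(\delta_Q)-s_R$ are positive. If they had no positive lower bound, $\Psi_n$ would have type $H$ with $\gamma=v(\delta_Q)$. So $(*)$ holds.

From now on $\Psi_n$ has type $H$, so that $s_Q=w(c)-\lambda_Q$.

*Step 3: the homomorphism and its kernel.* Take $Q$ with $\lambda_Q\le\mu/2$. By (4.1),
$$w\big((\delta_R-\delta_Q)/c\big)\ge\mu/2\qquad(R\ge Q). \tag{4.2}$$
Since $w(\delta_R/c)>-\lambda_R$ for all $R$, it follows that $w(\delta_Q/c)\ge0$. By (4.2) the residue of $\delta_Q/c$ does not depend on $Q$. So $\chi(\sigma)$ is well defined.

We have $\delta_Q(\sigma\tau)=\sigma(\delta_Q(\tau))+\delta_Q(\sigma)$, and $\sigma y-y\in c\,\mathfrak m_H$ for $y\in c\,\mathcal O_H$. Hence $\chi$ is a homomorphism.

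If $\chi(\sigma)=0$, then for $R\ge Q$,
$$w(\delta_R)-s_R\ge w(\delta_R/c)\ge\min\{\mu/2,\ w(\delta_Q/c)\}>0,$$
so $(*)$ holds. Conversely, if $(*)$ holds with bound $\mu'$, then $w(\delta_R/c)\ge\mu'-\lambda_R>0$ for large $R$. Thus $\ker\chi=\mathcal P(L_{n'})$.

*Step 4: the image lies in $U$.* We have
$$\frac{\sigma(F(\eta))}b-T_Q(\delta_Q/c)=\frac1b\sum_\ell\big(\sigma(a_{Q\ell}(\eta))-a_{Q\ell}(\eta)\big)\,\sigma(Q(\eta))^\ell .$$
By (3.2), this has $w$-value at least $\mu-q\lambda_Q$, which is positive for large $Q$. Also $F(\eta)/b=T_Q(0)\in\mathcal O_H$, so $\sigma(F(\eta))/b$ has residue $\overline T(0)$. Therefore $\overline T(\chi(\sigma))=\overline T(0)$, that is, $\chi(\sigma)\in U$.

*Step 5: surjectivity.* Let $u\in U$. By Proposition 3.1(d), there are roots $\theta,\theta'\in\mathcal B$ of $F$ with $u=\overline{(Q(\theta')-Q(\theta))/c}$ for all large $Q$.

Since $F$ is irreducible, $\theta\mapsto\theta'$ defines a $K$-embedding of $K(\theta)$. Each nonzero element of $K(\theta)$ is $f(\theta)$ with $\deg f<n'$, and (3.3) gives $f(\theta')/f(\theta)\in1+\mathfrak m_H$. By Lemma 4.1, the embedding extends to some $\sigma\in\mathcal P$, which fixes $K$.

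We have $\sigma\eta-\theta'=\sigma(\eta-\theta)\in z\mathcal O_H$, so $\sigma\eta\in\mathcal B$. Evaluating (3.4) at $\sigma\eta$ shows that $\sigma\in\mathcal P(L_n)$, with bound $\kappa$. Finally, $y=Q(\eta)-Q(\theta)$ lies in $c\,\mathcal O_H$ by Proposition 3.1(a), and
$$\delta_Q(\sigma)=Q(\theta')-Q(\theta)+(\sigma y-y).$$
Hence $\chi(\sigma)=u$. ∎

**Proof of Theorem A(2) and A(3).** Part (2) follows from Propositions 3.1(c) and 4.2(b).

Let $1=m_0<\dots<m_s=[L:K]$ be the key degrees. Then
$$\mathcal P(K)=\mathcal P(L_{m_0})\supseteq\mathcal P(L_{m_1})\supseteq\dots\supseteq\mathcal P(L_{m_s})=\mathcal P(L). \tag{4.3}$$
By Proposition 4.2, a step has index $p^{d-e}$ at a plateau of type $H$, and index $1$ otherwise. This proves (3).

By (1), a plateau without a type has $e=d$. So $p^{\sum_i(d_i-e_i)}=\prod_H\operatorname{def}_H(L/K)$. Together with (1.2), this gives the last assertion of the theorem. ∎

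## 5. Galois extensions and towers

For a finite Galois extension $L/K$, put
$$G_H=\{\tau\in\operatorname{Gal}(L/K): w(\tau y/y-1)>0\text{ for all }y\in L^\times\}.$$
This is the ramification group of $w$. Let $G_H^+$ be the subgroup of those $\tau$ for which these values have a positive lower bound.

**Proposition 5.1.** *If $L/K$ is Galois, then $\operatorname{def}_H(L/K)=[G_H:G_H^+]$. If $L/K$ is purely inseparable, then $\operatorname{def}_H(L/K)=1$.*

*Proof.* Put $P=\mathcal P_H\cap\operatorname{Aut}(\overline K/K)$, and let $L/K$ be simple. Applying the last assertion of Proposition 4.2(b) along (4.3) gives $\mathcal P_H(K)=P\cdot\mathcal P_H(L)$. Thus
$$\operatorname{def}_H(L/K)=[P:P\cap\mathcal P_H(L)].$$

In the Galois case, restriction maps $P$ onto $G_H$ by Lemma 4.1, and $P\cap\mathcal P_H(L)$ is the preimage of $G_H^+$. In the simple purely inseparable case, $P$ fixes $L$. The general purely inseparable case follows because indices multiply. ∎

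**Proof of Theorem B.** (1) Group indices are multiplicative, so each $\operatorname{def}_H$ is multiplicative in towers. For simple extensions, Theorem A and (1.2) give
$$\operatorname{def}_{\rm ind}=p^{\sum(d_i-e_i)},\qquad \operatorname{def}_{\rm dep}=p^{\sum e_i}.$$
Every finite extension is a tower of simple ones, so (1) follows.

(2) Let $\tau$ generate the Galois group. By Proposition 5.1, $\operatorname{def}_H=p$ if and only if $\tau\in G_H\setminus G_H^+$. This is the definition of being independent with group $H$. The inseparable case is part of Proposition 5.1.

(3) Let $K^r$ be the absolute ramification field. A suitable $K'$ exists because $\operatorname{Gal}(K^{\rm sep}/K^r)$ is a pro-$p$ group. Since $K'\subseteq K^r$ and $LK'\subseteq L^r$, the extensions $K'/K$ and $LK'/L$ have defect $1$. By (1),
$$\operatorname{def}_H(L/K)=\operatorname{def}_H(LK'/K').$$
The right side is the product of the contributions of the steps. By (1) and (2), a step contributes $p$ if it is independent with group $H$, and $1$ otherwise.

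(4) We use two results of Kuhlmann and Rzepka [KR, Theorems 1.5 and 1.10(1)]. Algebraic extensions of deeply ramified fields are deeply ramified. Over a deeply ramified field, containing the $p$-th roots of unity if its characteristic is $0$, all Galois defect extensions of degree $p$ are independent.

Choose $K'$ in (3) to contain the $p$-th roots of unity. Since $L/K$ is separable, all steps are Galois, and each has $\operatorname{def}_{\rm dep}=1$. Hence $\operatorname{def}_{\rm dep}(L/K)=1$, so all $e_i=0$. ∎

**Corollary 5.2.** *Let $L/K$ be finite Galois.*

(a) *If $\operatorname{def}_{\rm ind}(L/K)>1$, then some ramification ideal is nonprincipal.*

(b) *If $v$ has rank one and $M$ is the fixed field of $G_{\{0\}}^+$, then $\operatorname{def}_{\rm dep}(M/K)=1$ and $\operatorname{def}_{\rm ind}(L/M)=1$.*

*Proof.* (a) Take $\tau\in G_H\setminus G_H^+$ for some $H$. The ramification ideal of $\langle\tau\rangle$ is generated by the elements $\tau^jy/y-1$. Their $w$-values are positive and have no positive lower bound, so the ideal is nonprincipal.

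(b) Write $G=G_{\{0\}}$ and $G^+=G_{\{0\}}^+$. Proposition 5.1 gives $\operatorname{def}_{\rm ind}(L/M)=1$. Hence
$$\operatorname{def}_{\rm ind}(M/K)=[G:G^+]=[M:L^G].$$
The ramification field $L^G$ has defect $1$ over $K$, so $\operatorname{def}(M/K)\le[M:L^G]$. ∎

Thus a defect that is not witnessed by a nonprincipal ramification ideal, as in Kuhlmann's example [K2], is entirely dependent.

## 6. Proof of Theorem C

### 6.1. The extension

Let $k=\overline{\mathbb F}_p$. Let $\Omega=k((t^{\mathbb R}))$ be the Hahn series field, with valuation ring $\mathcal O$ and maximal ideal $\mathfrak m$. It is algebraically closed.

Choose positive reals $s_1,\dots,s_b$ and $r_1>r_2>\cdots$, jointly linearly independent over $\mathbb Q$, with $r_m\to0$. Put $\Lambda=\sum_m\mathbb Z\,p^ar_m$.

Let $K\subset\Omega$ consist of the series whose support generates a finitely generated subgroup of $\mathbb R/\Lambda$. It is a directed union of Hahn series fields, so it is a henselian field. Its value group is $\mathbb R$ and its residue field is $k$. Hence all its algebraic extensions are immediate. We take $\overline K\subseteq\Omega$.

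Put
$$\vartheta_j=\sum_{m\ge1}t^{-s_j/p^m},\qquad \xi_0=\sum_{m\ge1}t^{-r_m}.$$
Then $\vartheta_j^p-\vartheta_j=t^{-s_j}\in K$ and $\xi_0^{p^a}\in K$.

If $a=0$, put $\xi=\xi_0$ and $V=0$. If $a\ge1$, take $\pi\in K^\times$ of large positive value, put $V=\pi\mathbb F_{p^a}$, and let $\xi$ be a root of
$$X^{p^a}-\pi^{p^a-1}X-\xi_0^{p^a}.$$
The roots form the set $\xi+V$. Each root $\xi'$ has value $-r_1$ and satisfies $(\xi'-\xi_0)^{p^a}=\pi^{p^a-1}\xi'$. We take $v(\pi)$ so large that $v(\xi'-\xi_0)>p^ar_1$. In both cases,
$$\text{a product of }\ell\le p^a\text{ elements of }\xi+V\text{ lies in }\xi_0^\ell+\mathfrak m. \tag{6.1}$$

Let $L=K(\vartheta_1,\dots,\vartheta_b,\xi)$. It is Galois over $K$. Its group embeds in $\mathbb F_p^b\times V$, acting on these generators by translations.

**Lemma 6.1.** *Let $V'\subseteq V$ be a subgroup of index $p^{a'}$, and let $b'\le b$, with $a'+b'\ge1$. Let $u_1,\dots,u_{b'}\in k$ be linearly independent over $\mathbb F_p$. Put*
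$$\zeta=\prod_{y\in V'}(\xi+y)+\sum_{j\le b'}u_j\vartheta_j .$$
*Then $\sup_{y\in K}v(\zeta-y)=0$, and the supremum is not attained. Every $\alpha\in\overline K$ with $v(\alpha-\zeta)\ge0$ has degree at least $p^{a'+b'}$ over $K$.*

*Proof.* By (6.1), $\zeta$ is congruent modulo $\mathfrak m$ to
$$\zeta_0=\xi_0^{p^{a-a'}}+\sum_{j\le b'}u_j\vartheta_j.$$

*Claim.* If $B\in k[X]$ is nonzero and additive, and $B(\zeta)\in K+\mathcal O$, then $\deg B\ge p^{a'+b'}$.

Since $\vartheta_j^p-\vartheta_j\in K$, the hypothesis implies that the series
$$B\big(\xi_0^{p^{a-a'}}\big)+\sum_{j\le b'}B(u_j)\vartheta_j$$
lies in $K+\mathcal O$. Its support is negative and $K$ is closed under truncation, so it lies in $K$. By linear independence of the $r_m$ and $s_j$, none of its terms cancel.

If $B(u_j)\ne0$, the subgroup of $\mathbb R/\Lambda$ generated by the support contains a copy of $\mathbb Z[1/p]$. If $X^{p^l}$ occurs in $B$ with $l<a'$, this subgroup contains the infinitely many torsion elements $p^{l+a-a'}r_m+\Lambda$. Both contradict finite generation.

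So $B$ is the $p^{a'}$-th power of an additive polynomial vanishing on the $\mathbb F_p$-span of the $u_j$. This proves the claim.

Taking $B=X$ gives $\zeta\notin K+\mathcal O$. The truncations of $\zeta_0$ at negative exponents are finite sums, so they lie in $K$. This proves the first assertion.

Thus the linear key polynomials of $\zeta$ form a bounded plateau. By (N), it has a limit key polynomial $F=B_1(x)+F(0)$, where $B_1\in K[x]$ is monic and additive of degree $p^d$. By Lemma 2.1(c), every $\alpha$ as in the statement has degree at least $p^d$.

For $y\in K$, the $(x-y)$-expansion of $F$ is $B_1(x-y)+F(y)$. By (1.1), $\nu_{x-y}(F)=p^dv(\zeta-y)$ when $v(\zeta-y)$ is close to $0$. Letting $v(\zeta-y)\to0$, we find that $B_1$ has coefficients in $\mathcal O$ and that $F(\zeta)\in\mathcal O$.

Let $B\in k[x]\subset K[x]$ be the reduction of $B_1$. The coefficients of $B_1-B$ have positive value, so $(B_1-B)(\zeta-y)\in\mathcal O$ for a suitable $y\in K$. Hence $B(\zeta)\in K+\mathcal O$. The claim gives $p^d\ge p^{a'+b'}$. ∎

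Taking $V'=0$, $b'=b$ and $\alpha=\zeta$, we obtain $[L:K]=p^{a+b}$ and $\operatorname{Gal}(L/K)=\mathbb F_p^b\times V$.

### 6.2. A generator with a prescribed list

Let $(d_i,I_i)_{1\le i\le r}$ satisfy the conditions of Theorem C. Put
$$a_i=\sum_{j\le i}e_j,\qquad b_i=\sum_{j\le i}(d_j-e_j),\qquad N_i=p^{a_i+b_i}.$$
Choose subgroups $V=V_0\supseteq\dots\supseteq V_r=0$ with $[V:V_i]=p^{a_i}$. Let $K_i$ be the fixed field of $(\{0\}^{b_i}\times\mathbb F_p^{b-b_i})\times V_i$. Then $[K_i:K]=N_i$, $K_0=K$ and $K_r=L$.

Let $U_i\subset k$ be the group of zeros of the separable additive polynomial
$$\sum_{j\in I_i\cup\{d_i\}}Z^{p^{j-e_i}}.$$
It has dimension $b_i-b_{i-1}$ over $\mathbb F_p$. Choose $\mathbb F_p$-independent $u_{i1},\dots,u_{ib_i}\in k$ whose last $b_i-b_{i-1}$ members form a basis of $U_i$. Put
$$\zeta_i=\prod_{y\in V_i}(\xi+y)+\sum_{j\le b_i}u_{ij}\vartheta_j\in K_i.$$
By (6.1), the elements $\tau\zeta_i-\zeta_i$ lie in $\mathcal O$, and
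$$\big\{\overline{\tau\zeta_i-\zeta_i}:\tau\in\operatorname{Gal}(L/K_{i-1})\big\}=U_i. \tag{6.2}$$

Define $\eta_0=0$ and $\eta_i=\eta_{i-1}+t^{h_i}\zeta_i\in K_i$. Here $h_1=0$, and for $i\ge2$ we take $h_i$ so large that
$$v(t^{h_i}\zeta_i)>h_{i-1}\quad\text{and}\quad v(t^{h_i}\zeta_i)>v(\eta'-\eta_{i-1})\ \text{ for all conjugates }\eta'\ne\eta_{i-1}\text{ of }\eta_{i-1}. \tag{6.3}$$
Put $\eta=\eta_r$. Since $v(\zeta_i)<0$, the $h_i$ increase, and $v(\eta-\eta_i)>h_i$.

*The plateaus.* Suppose that $\alpha\in\overline K$ and $v(\eta-\alpha)\ge h_i$. Then $v(\alpha-\eta_{i-1})=v(t^{h_i}\zeta_i)$. By (6.3) and Krasner's lemma, $\eta_{i-1}\in K(\alpha)$. So $K(\alpha)$ contains $t^{-h_i}(\alpha-\eta_{i-1})\in\zeta_i+\mathcal O$, and Lemma 6.1 gives $[K(\alpha):K]\ge N_i$. In particular $K(\eta_i)=K_i$, and $K(\eta)=L$.

On the other hand, for $y\in K$ the element $\alpha_y=\eta_{i-1}+t^{h_i}y$ has degree $N_{i-1}$. The values
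$$v(\eta-\alpha_y)=h_i+v(\zeta_i-y)$$
approach $h_i$ from below.

It follows that the key degrees of $\eta$ are $N_0,\dots,N_r$, and that $\Psi_{N_{i-1}}$ is a bounded plateau for $1\le i\le r$. For this plateau:

- the minimal polynomials $Q_y$ of the $\alpha_y$, with $v(\zeta_i-y)$ close to $0$, are cofinal;
- $\mathcal B=\{\theta\in\overline K:v(\eta-\theta)\ge h_i\}$;
- the minimal polynomial $F$ of $\eta_i$ is a limit key polynomial.

By (N), its exponent $d$ satisfies $p^d=N_i/N_{i-1}$. So $d=d_i$.

*The sets $I$.* Let $f$ be the minimal polynomial of $\eta_{i-1}$, and take $y$ with $v(\zeta_i-y)$ close to $0$. The roots of $Q_y$ other than $\alpha_y$ are the elements $\alpha'=\eta'+t^{h_i}y$, where $\eta'\ne\eta_{i-1}$ is a root of $f$. For $\theta\in\mathcal B$, (6.3) gives
$$v(\theta-\alpha_y)>v(\eta_{i-1}-\eta'),\qquad \theta-\alpha'\in(\eta_{i-1}-\eta')(1+\mathfrak m).$$
Hence $\nu(Q_y)=v(\eta-\alpha_y)+v(f'(\eta_{i-1}))$. So the plateau has type $\{0\}$, and we may take $c=t^{h_i}f'(\eta_{i-1})$.

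Let $\theta,\theta'\in\mathcal B$. Expand $Q_y(\theta')-Q_y(\theta)$ by replacing $\theta$ with $\theta'$ in one linear factor at a time. The term in which the factor $x-\alpha_y$ is changed dominates the others. Therefore
$$Q_y(\theta')-Q_y(\theta)\in(\theta'-\theta)\,f'(\eta_{i-1})\,(1+\mathfrak m). \tag{6.4}$$

If $\tau\in\operatorname{Gal}(L/K)$ moves $\eta_{i-1}$, then $\tau\eta_i\notin\mathcal B$ by (6.3). If $\tau$ fixes $\eta_{i-1}$, then $\tau\eta_i-\eta_i=t^{h_i}(\tau\zeta_i-\zeta_i)$, so $\tau\eta_i\in\mathcal B$. By Proposition 3.1(d), (6.2) and (6.4), the group $U$ of this plateau is $U_i$. Finally,
$$\prod_{u\in U_i}(Z-u)^{p^{d_i}/|U_i|}=\sum_{j\in I_i\cup\{d_i\}}Z^{p^j},$$
so Theorem A(2) gives $I=I_i$. Thus $\eta$ has the prescribed list.

### 6.3. Necessity

At least one list satisfies the conditions: take $r=1$ and $d_1=a+b$, with $I_1=\{a\}$ if $b>0$ and $I_1=\emptyset$ if $b=0$. By §6.2 it comes from a generator. By Theorem A, every generator of $L/K$ then satisfies $\sum e_i=a$ and $\sum(d_i-e_i)=b$.

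Since $K$ is henselian and $L/K$ is separable, Krasner's lemma shows that all plateaus of any generator are bounded. So all $d_i\ge1$ by (N). This proves Theorem C. ∎

## References

[EP] A. J. Engler, A. Prestel, *Valued Fields*, Springer, 2005.

[Ka] I. Kaplansky, *Maximal fields with valuations*, Duke Math. J. 9 (1942), 303–321.

[K1] F.-V. Kuhlmann, *A classification of Artin–Schreier defect extensions and characterizations of defectless fields*, Illinois J. Math. 54 (2010), 397–448.

[K2] F.-V. Kuhlmann, *Topics in higher ramification theory I: ramification ideals*, arXiv:2503.13157.

[KR] F.-V. Kuhlmann, A. Rzepka, *The valuation theory of deeply ramified fields and its connection with defect extensions*, Trans. Amer. Math. Soc. 376 (2023), 2693–2738.

[NN1] E. Nart, J. Novacoski, *The defect formula*, Adv. Math. 428 (2023), 109153.

[NN2] E. Nart, J. Novacoski, *Minimal limit key polynomials*, arXiv:2311.13558.

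[N] J. Novacoski, *A characterization for the defect of rank one valued field extensions*, arXiv preprint, October 2022.

[N2] J. Novacoski, *Ramification invariants of pure extensions*, arXiv:2610.03909.

[NS1] J. Novacoski, M. Spivakovsky, *On stable and fixed polynomials*, J. Pure Appl. Algebra 227 (2023), 107216.

[NS2] J. Novacoski, M. Spivakovsky, *Kähler differentials, pure extensions and minimal key polynomials*, arXiv:2311.14322.
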